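\documentclass[draftclsnofoot, onecolumn]{IEEEtran}

\usepackage{amsfonts, amssymb, amsthm, mathtools}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\CA}{\mathcal{C}_A}
\newcommand{\CB}{\mathcal{C}_B}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\spn}{span}

\title{Complete Intersections and the Number of Workers in Secure Distributed Matrix Multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

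\maketitle

\begin{abstract}
We study secure distributed matrix multiplication (SDMM) with the outer product partitioning into $m$ and $n$ blocks and $X$ colluding workers. We construct the B\'ezout scheme, whose workers are the intersection points of two plane curves. It exists over every sufficiently large finite field and improves on the PoleGap, CAT, SHIFT and COVER schemes in explicit parameter ranges. We also prove lower bounds for all linear schemes over all fields. Together, the results show that the least number of workers is $mn + \Theta(m + n + X + (mnX^2)^{1/3})$ for all parameters, and exactly $mn + m + n + 2$ for $X = 2$. When the term $(mnX^2)^{1/3}$ dominates, its optimal coefficient lies between $2.18$ and $3$. It equals $3$ among schemes in which one mask code has a small star square, for instance a Reed--Solomon code.
\end{abstract}

\section{Introduction}

In secure distributed matrix multiplication (SDMM), which goes back to Chang and Tandon \cite{CT}, a user lets $N$ workers compute a product $AB$ so that no $X$ of them learn anything about $A$ or $B$. Under the outer product partitioning, $A$ has $m$ row blocks, $B$ has $n$ column blocks, and each worker multiplies one pair of encoded blocks. The download rate is $mn/N$, so the aim is to make the \emph{overhead} $N - mn$ small.

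The GASP codes \cite{GASP, DT} reduce the overhead by means of degree tables. One of them, $\mathrm{GASP}_{\mathrm{big}}$, uses at most $2mn + 2X - 1$ workers for all parameters. Makkonen, Sa\c{c}{\i}kara and Hollanti \cite{PoleGap} replaced degrees by pole numbers on a hyperelliptic curve. For even $m$, their PoleGap scheme has
\begin{equation}\label{eq:polegap}
    N \leq \tfrac{3}{2}mn + \tfrac{1}{2}m + 3X - 2.
\end{equation}
Later improvements are the cyclic tables $\mathrm{CAT}_x$ and the integer tables DOG of Hofmeister, Bitar and Wachter-Zeh \cite{CAT}, and the integer tables SHIFT and COVER of Byrne, D'Oliveira and Tait \cite{BDT}.

The strongest known lower bounds apply only to restricted classes of schemes. Throughout, let
\begin{equation*}
    \tau \coloneqq (mnX^2)^{1/3}.
\end{equation*}
For integer degree tables, \cite{BDT} proves $N \geq mn + \tau$, and shows that the optimal overhead is $(3 + o(1))\tau$ when $m = n = X$. For linear schemes with MDS mask codes, \cite{MH} gives $N \geq mn + \max\{m, n\} + 2X - 1$. For arbitrary linear schemes, D'Oliveira \emph{et al.}\ \cite{FT} prove $N \geq mn + m + n$ and $N \geq \max\{m,n\} + X$. This settles $X = 1$ and leaves a gap of two workers for $X = 2$. These results leave open whether algebraic geometry codes, or other linear codes, can reach an overhead of smaller order than degree tables do.

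\subsection{Contributions and Related Work}

Our first result is the B\'ezout scheme (Theorem~\ref{thm:construction}). Its members include schemes with
\begin{equation*}
    N \leq (m + c)(n + b) + (a - 1)(d - 1) \qquad (ab \geq X,\ cd \geq X,\ c < a \leq m + 1,\ d \geq 2).
\end{equation*}
This saves $X - r$ workers over $\mathrm{SHIFT}_{r,s}$ whenever $r$ and $s$ divide $X$, and it removes the coprimality conditions of $\mathrm{CAT}_x$. Other members improve the leading terms of \eqref{eq:polegap}. When $m, n \to \infty$ and $X$ is proportional to $mn$, they replace $\frac32 mn + 3X$ by $\frac32 mn + \frac52 X$ for $X < mn$, and by $\frac43 mn + 3X$ for $X < \frac23 mn$.

Our second result is a converse for every linear scheme over every field, with no MDS assumption:
\begin{equation*}
    N - mn \geq \max\{m + n + 2X - 2,\ \tau\}.
\end{equation*}
This determines the optimal overhead up to an absolute constant for all $m$, $n$ and $X$, and exactly for $X = 2$. For $X = o(mn)$ we raise the coefficient of $\tau$ to $2.18$. We raise it to the sharp value $3$ if one mask code has a star square of dimension $o(\tau)$, which covers all the families named above. We do not know whether this last hypothesis can be dropped.

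Several ingredients come from earlier work. Box-shaped sets of mask monomials underlie the tables in \cite{DT, CAT, BDT}. Letting a table wrap around is the idea of \cite{CAT}. The parameter $j$ below generalizes the way PoleGap splits the blocks of $A$ between even and odd pole numbers. We combine these ideas with two classical tools, the B\'ezoutian and a uniform position argument. Our bounds in terms of $\tau$ are linear counterparts of those in \cite{BDT}. They rest on Petridis's proof of the Pl\"unnecke inequalities \cite{Petridis}, which Lecouvey \cite{Lecouvey} carried over to subspaces of algebras. We need a version that works modulo a subspace and tolerates zero divisors, and we prove it in full.

\subsection{Organization}

Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:ci} shows how an intersection of two curves gives a decodable scheme, and Section~\ref{sec:construction} chooses the curves so that the scheme is secure. Section~\ref{sec:lower} contains the lower bounds. Section~\ref{sec:comparison} compares the construction with earlier schemes.

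\section{Preliminaries}\label{sec:prelim}

We write $[N] = \{1, \dots, N\}$. Vectors in $K^N$ are multiplied componentwise. For subspaces $Y, Z \subseteq K^N$, the star product $\spn\{yz \mid y \in Y,\ z \in Z\}$ is denoted by $YZ$. The restriction of $Y$ to the coordinates in $T \subseteq [N]$ is $Y|_T$.

\subsection{Linear SDMM}

We use the model of \cite{MH, FT}. A \emph{linear scheme} with $N$ workers over a field $K$ consists of vectors $f_1, \dots, f_m, g_1, \dots, g_n \in K^N$ and two \emph{mask codes} $\cR, \cS \subseteq K^N$. Let $(r_h)$ and $(s_h)$ be bases of the mask codes, and let $R_h$ and $S_h$ be independent uniformly random matrices. Worker $i$ returns the product of
\begin{equation*}
    \sum_\mu f_\mu(i) A_\mu + \sum_h r_h(i) R_h \quad \text{and} \quad \sum_\nu g_\nu(i) B_\nu + \sum_h s_h(i) S_h.
\end{equation*}
Put
\begin{equation*}
    \CA = \spn\{f_\mu\} + \cR, \qquad \CB = \spn\{g_\nu\} + \cS, \qquad W = \cR\,\CB + \CA\,\cS.
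\end{equation*}
The \emph{interference space} $W$ is spanned by the coefficient vectors of all terms that involve a mask.

\begin{definition}
An \emph{$(m, n, X)$-scheme}, where $m, n, X \geq 1$, is a linear scheme with the following properties.
\begin{itemize}
    \item[(D)] The $mn$ products $f_\mu g_\nu$ are linearly independent modulo $W$.
    \item[(S)] For every $T \subseteq [N]$ with $|T| \leq X$, we have $\CA|_T = \cR|_T$ and $\CB|_T = \cS|_T$.
\end{itemize}
The least $N$ for which such a scheme exists over some finite field is denoted by $N^*(m, n, X)$.
\end{definition}

Over a finite field, (D) is equivalent to linear decodability and (S) to information-theoretic security against $X$ workers \cite[Theorems 1 and 2]{FT}. We allow mask codes of any dimension, which only strengthens the lower bounds. Condition (S) holds in particular if $\cR$ and $\cS$ are MDS codes of dimension $X$.

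We use three elementary observations.
\begin{enumerate}
    \item Extending $K$ affects neither (D), (S) nor the dimensions of star products.
    \item Adding elements of $\cR$ to the $f_\mu$, or elements of $\cS$ to the $g_\nu$, changes neither $\CA$, $\CB$, $W$ nor the classes of the $f_\mu g_\nu$ modulo $W$.
    \item By (D), $N \geq \dim \CA\CB = mn + \dim W$. Keeping only the workers in an information set of $\CA\CB$ gives a scheme with exactly $mn + \dim W$ workers.
\end{enumerate}

\subsection{Rational Points}

We need the following standard consequence of the Lang--Weil estimate.

\begin{theorem}[\cite{LW}]\label{thm:LW}
For all $M$ and $\delta$ there is a number $q_0$ with the following property. Let $q \geq q_0$, and let $\cZ \subseteq \mathbb{A}^M$ be an absolutely irreducible variety defined over $\F_q$ of degree at most $\delta$. If a polynomial $H$ of degree at most $\delta$ does not vanish identically on $\cZ$, then $H$ is nonzero at some $\F_q$-point of $\cZ$.
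\end{theorem}

\section{Using Complete Intersections in Linear SDMM}\label{sec:ci}

Let $\Pi(\alpha, \beta)$ be the space of polynomials in $K[x, y]$ of degree less than $\alpha$ in $x$ and less than $\beta$ in $y$. The masks of $A$ will come from $\Pi(c, d)$ and those of $B$ from $\Pi(a, b)$.

\begin{definition}\label{def:admissible}
For positive integers $k, j, a, b, c, d$, put
\begin{equation*}
    \kappa = k + c, \qquad \ell = j(n + 1) + b - 1, \qquad \widehat{N} = \kappa\ell + (a - 1)(d - j).
\end{equation*}
The tuple $(k, j, a, b, c, d)$ is \emph{admissible} for $(m, n, X)$ if
\begin{equation*}
    kj \geq m, \qquad ab \geq X, \qquad cd \geq X, \qquad 2 \leq a \leq k + 1, \qquad j < d,
\end{equation*}
and at least one of the following holds:
\begin{equation*}
    \text{(i) } c \leq a \text{ and } d \leq \ell; \qquad\qquad \text{(ii) } c < a \text{ and } j = 1.
\end{equation*}
\end{definition}

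Fix an admissible tuple, and let $\cF = \Pi(\kappa + 1, d - j + 1)$ and $\cG = \Pi(a, \ell + 1)$. Consider
\begin{equation*}
    F = \sum_{i=0}^{\kappa} \phi_i(y) x^i \in \cF, \qquad G = \sum_{t=0}^{\ell} \psi_t(x) y^t \in \cG.
\end{equation*}
Assume that $\cP \subseteq K^2$ is a set of $\widehat{N}$ common zeros of $F$ and $G$ that are \emph{simple}, meaning that $F_xG_y - F_yG_x$ does not vanish at them. This is the number predicted by B\'ezout's theorem on $\mathbb{P}^1 \times \mathbb{P}^1$. The workers are the points of $\cP$, and in this section we regard polynomials as vectors in $K^{\cP}$.

The data are encoded with truncations of $F$ and $G$. For $i \in [\kappa]$ and $t \in [\ell]$, let
\begin{equation*}
    u_i = \sum_{h \geq i} \phi_h(y) x^{h - i} \in \Pi(\kappa - i + 1, d - j + 1), \qquad
    v_t = \sum_{h \geq t} \psi_h(x) y^{h - t} \in \Pi(a, \ell - t + 1).
\end{equation*}
Put $u_i = 0$ for $i \leq 0$ and $v_t = 0$ for $t \leq 0$. Since $F$ and $G$ vanish on $\cP$, we have $xu_i = u_{i-1} - \phi_{i-1}$ and $yv_t = v_{t-1} - \psi_{t-1}$ for $i \in [\kappa]$ and $t \in [\ell]$. By induction on $e \geq 0$,
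\begin{equation}\label{eq:shift}
    x^e u_i \in u_{i - e} + \Pi(e, d - j + 1), \qquad y^e v_t \in v_{t - e} + \Pi(a, e).
\end{equation}
Define
\begin{equation*}
    W_0 = \Pi(a + c - 1, b + d - 1), \qquad
    W^+ = W_0 + \sum_{i=1}^{\kappa} u_i\, \Pi(1, j + b - 1) + \sum_{t=1}^{\ell} v_t\, \Pi(c, 1).
\end{equation*}
The next lemma shows that $W^+$ absorbs the interference and is small.

\begin{lemma}\label{lem:interference}
For all $i \in [\kappa]$ and $t \in [\ell]$,
\begin{equation}\label{eq:absorb}
    u_i\, \Pi(a, j + b - 1) \subseteq W^+, \qquad v_t\, \Pi(c, d) \subseteq W^+.
\end{equation}
Moreover, $\dim W^+ \leq \widehat{N} - kjn$.
\end{lemma}

\begin{proof}
Let $e < a$ and $l < j + b - 1$. By \eqref{eq:shift}, $x^e y^l u_i$ differs from $y^l u_{i-e}$ by an element of $\Pi(e, d - j + 1 + l) \subseteq W_0$. Now let $e < c$ and $l < d$. Then $x^e y^l v_t$ differs from $x^e v_{t-l}$ by an element of $\Pi(a + e, l) \subseteq W_0$. This proves \eqref{eq:absorb}.

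Comparing degrees shows that $u_i\,\Pi(1, j + b - 1) \subseteq W_0$ for $i > k - a + 1$. The first sum therefore adds at most $(k - a + 1)(j + b - 1)$ dimensions to $W_0$.

Let $\delta = \ell - (b + d - 1) = j(n + 1) - d$. Comparing degrees again, $v_t\,\Pi(c, 1) \subseteq W_0$ for $t > \delta$. If $\delta \geq 0$, the second sum adds at most $c\delta$ dimensions. If $\delta < 0$, it adds nothing, and the polynomial space $\Pi(a + c - 1, b + d - 1)$ contains the subspace $G \cdot \Pi(c, -\delta)$ of dimension $-c\delta$, which vanishes on $\cP$. In both cases,
\begin{align*}
    \dim W^+ &\leq (a + c - 1)(b + d - 1) + (k - a + 1)(j + b - 1) + c\delta \\
    &= k(j + b - 1) + c\ell + (a - 1)(d - j) = \widehat{N} - kjn. \qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{prop:decodable}
The $kjn$ products $(y^l u_i)\, v_{j\nu}$, where $i \in [k]$, $0 \leq l < j$ and $\nu \in [n]$, are linearly independent modulo $W^+$.
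\end{proposition}

\begin{proof}
Let $E$ be the sum of $W^+$ and the span of these products. By Lemma~\ref{lem:interference}, it suffices to show that $E = K^{\cP}$.

We first check that $u_i v_t \in E$ for all $i \in [\kappa]$ and $t \in [\ell]$. If $i > k$, then $u_i \in \Pi(c, d)$. If $t > jn$, then $v_t \in \Pi(a, j + b - 1)$. In these two cases \eqref{eq:absorb} applies. Otherwise, write $t = j\nu - l$ with $\nu \in [n]$ and $0 \leq l < j$. By \eqref{eq:shift} and \eqref{eq:absorb},
\begin{equation*}
    y^l u_i v_{j\nu} - u_i v_t \in u_i\, \Pi(a, l) \subseteq W^+.
\end{equation*}

Now fix $p = (x_0, y_0) \in \cP$ and consider the divided differences
\begin{align*}
    F_1 &= \frac{F(x, y) - F(x_0, y)}{x - x_0} = \sum_{i=1}^{\kappa} x_0^{i-1} u_i, &
    F_2 &= \frac{F(x_0, y)}{y - y_0} \in \Pi(1, d - j), \\
    G_1 &= \frac{G(x, y_0)}{x - x_0} \in \Pi(a - 1, 1), &
    G_2 &= \frac{G(x, y) - G(x, y_0)}{y - y_0} = \sum_{t=1}^{\ell} y_0^{t-1} v_t.
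\end{align*}
They satisfy
\begin{equation*}
    \begin{pmatrix} F \\ G \end{pmatrix} = \begin{pmatrix} F_1 & F_2 \\ G_1 & G_2 \end{pmatrix} \begin{pmatrix} x - x_0 \\ y - y_0 \end{pmatrix}.
\end{equation*}
Hence the B\'ezoutian $\Delta = F_1G_2 - F_2G_1$ vanishes on $\cP \setminus \{p\}$. At $p$ it equals $F_xG_y - F_yG_x$, which is nonzero. We have $F_1G_2 \in E$ by the previous paragraph, and $F_2G_1 \in W_0$. Thus $E$ contains the indicator vector of every point of $\cP$.
\end{proof}

\begin{remark}
For the binomials $F = x^\kappa y^{d-j} - 1$ and $G = y^\ell - x^{a-1}$, all the $u_i$ and $v_t$ are monomials. One then obtains an addition table over a finite abelian group, in the spirit of \cite{CAT}. The security of such a table depends on arithmetic conditions. Allowing general $F$ and $G$ removes them.
\end{remark}

\section{Construction of the B\'ezout Scheme}\label{sec:construction}

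Choose $X$-dimensional spaces $M_A \subseteq \Pi(c, d)$ and $M_B \subseteq \Pi(a, b)$ that are spanned by monomials and contain $1$. Their evaluations on $\cP$ will be the mask codes. We say that $t$ points are \emph{independent} for a space $M$ of polynomials if evaluation at them maps $M$ onto $K^t$. We first find suitable curves over an algebraically closed field, and then descend to $\F_q$.

\begin{lemma}\label{lem:generic}
Let $K$ be algebraically closed. For all $(F, G)$ in a dense open subset of $\cF \times \cG$, the following hold.
\begin{enumerate}
    \item No two common zeros of $F$ and $G$ in $K^2$ share an $x$-coordinate or a $y$-coordinate.
    \item Any $X$ or fewer common zeros are independent for $M_A$ and for $M_B$.
\end{enumerate}
\end{lemma}

\begin{proof}
The irreducible $F \in \cF$ of degree exactly $\kappa$ in $x$ and $d - j$ in $y$ form an open set, because the reducible bihomogeneous forms of a given bidegree form a closed set. This open set is nonempty. Indeed, by Eisenstein's criterion it contains $x^\kappa - \phi(y)$ for every square-free $\phi$ of degree $d - j \geq 1$. The corresponding statement holds for $\cG$.

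Each way of violating the lemma defines a constructible subset of $\cF \times \cG$. To show that such a subset is not dense, it suffices to fix an irreducible $F$ as above and show that the offending $G$ are not dense in $\cG$, or to do the same with the roles reversed. Let $C$ be the irreducible curve $F = 0$. Neither $x$ nor $y$ is constant on $C$.

The pairs of distinct points of $C$ that share a coordinate form a set of dimension at most $1$. Each pair is independent for $\cG$, since $1, x, y \in \cG$. The polynomials $G$ that vanish on some such pair therefore form a set of dimension at most $\dim \cG - 1$. This proves the first claim.

For the second claim, let $M = M_B$, or let $M = M_A$ in case (i). Then $M + yM \subseteq \cG$. The elements of $M$ have degree less than $\kappa$ in $x$, so no nonzero element of $M$ vanishes on $C$. Consequently, for $t \leq X$, the $t$-tuples that are dependent for $M$ form a proper closed subset of $C^t$, of dimension at most $t - 1$.

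Let $p_1, \dots, p_t \in C$ be a minimal dependent set for $M$ whose points have distinct $y$-coordinates. Since $1 \in M$, we have $t \geq 2$. Given $i \in [t]$, pick $h \neq i$. By minimality, some $w \in M$ is nonzero at $p_i$ and vanishes at all the points other than $p_i$ and $p_h$. Then $(y - y(p_h))w \in \cG$ is nonzero at $p_i$ and vanishes at the other $t - 1$ points. So $p_1, \dots, p_t$ are independent for $\cG$. The polynomials $G$ that vanish on some such tuple therefore form a set of dimension at most $(t - 1) + (\dim \cG - t) < \dim \cG$.

It remains to treat $M_A$ in case (ii). Here we fix an irreducible $G$ and vary $F$. The elements of $M_A$ have degree less than $a - 1$ in $x$, so no nonzero element vanishes on the curve $G = 0$. Since $j = 1$, we also have $M_A + xM_A \subseteq \cF$. The argument above now applies with $x$ in place of $y$.
\end{proof}

\begin{lemma}\label{lem:rational}
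For every sufficiently large prime power $q$, there are $F \in \cF$ and $G \in \cG$ over $\F_q$ with a set $\cP \subseteq \F_q^2$ of $\widehat{N}$ simple common zeros on which $M_A$ and $M_B$ evaluate to MDS codes of dimension $X$.
\end{lemma}

\begin{proof}
Note that $\widehat{N} \geq \kappa\ell \geq ab \geq X$. Let $\cZ \subseteq \cF \times \cG \times (\mathbb{A}^2)^{\widehat{N}}$ be defined by the equations $F(p_i) = G(p_i) = 0$ for $i \in [\widehat{N}]$.

Let $F^0$ be a product of $\kappa$ vertical and $d - j$ horizontal lines. Let $G^0$ be a product of $a - 1$ vertical and $\ell$ horizontal lines. For large $q$ we may take all these lines distinct and defined over $\F_q$. The common zeros of $F^0$ and $G^0$ form two grids with $\kappa\ell + (a - 1)(d - j) = \widehat{N}$ points in total, all simple and rational. Listing them gives a point $z_0 \in \cZ(\F_q)$.

At $z_0$, the Jacobian of the $2\widehat{N}$ equations with respect to the coordinates of the $p_i$ is invertible. Hence $\cZ$ is smooth at $z_0$, and its projection to $\cF \times \cG$ is \'etale there. Over $\overline{\F}_q$, exactly one irreducible component $\cZ_0$ passes through $z_0$. It is stable under Frobenius, so it is defined over $\F_q$, and it dominates $\cF \times \cG$.

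Let $H$ be the product of the following polynomials on $\cZ$:
\begin{itemize}
    \item the values $(F_xG_y - F_yG_x)(p_i)$;
    \item the differences $y(p_i) - y(p_h)$ for $i < h$;
    \item all $X \times X$ minors of the matrices that evaluate the monomial bases of $M_A$ and $M_B$ at $p_1, \dots, p_{\widehat{N}}$.
\end{itemize}
On an open neighborhood of $z_0$ in $\cZ_0$, the $p_i$ are distinct and simple. On another nonempty open subset of $\cZ_0$, the pair $(F, G)$ satisfies Lemma~\ref{lem:generic}. These two sets meet, so $H$ does not vanish identically on $\cZ_0$. The degree of $H$, and by B\'ezout's inequality also that of $\cZ_0$, is bounded independently of $q$. Theorem~\ref{thm:LW} completes the proof.
\end{proof}

We now assemble the scheme. Take $F$, $G$ and $\cP$ from Lemma~\ref{lem:rational}. Let $f_1, \dots, f_m$ be any $m$ of the $kj$ vectors $y^l u_i$ with $i \in [k]$ and $0 \leq l < j$, and let $g_\nu = v_{j\nu}$ for $\nu \in [n]$. Let $\cR$ and $\cS$ be the evaluations of $M_A$ and $M_B$. They are MDS codes of dimension $X$, so (S) holds.

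We have $\cR\cS \subseteq W_0$. By \eqref{eq:absorb}, $f_\mu \cS$ and $g_\nu \cR$ lie in $W^+$. Thus $W \subseteq W^+$, and (D) follows from Proposition~\ref{prop:decodable}. Finally, we keep $mn + \dim W \leq mn + \widehat{N} - kjn$ workers. This proves the following theorem.

\begin{theorem}[B\'ezout SDMM scheme]\label{thm:construction}
Let $(k, j, a, b, c, d)$ be admissible for $(m, n, X)$. Over every sufficiently large finite field, there is an $(m, n, X)$-scheme with
\begin{equation}\label{eq:main}
    N \leq mn + k(j + b - 1) + c(jn + j + b - 1) + (a - 1)(d - j).
\end{equation}
In particular, for $j = 1$ and $k = m$,
\begin{equation}\label{eq:jone}
    N \leq (m + c)(n + b) + (a - 1)(d - 1).
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:upper}
For all $m, n, X \geq 1$ we have $N^* \leq mn + 3\tau + O(m + n + X)$, with an absolute implied constant. If $X \leq mn$, this is achieved with $\cR$ a Reed--Solomon code of dimension $X$.
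\end{corollary}

\begin{proof}
If $X > mn$, then $\mathrm{GASP}_{\mathrm{big}}$ has overhead less than $3X$. Otherwise $X \leq \tau \leq mn$, and we choose
\begin{equation*}
    j = \lceil \tau/n \rceil, \quad a = \lceil \tau/X \rceil + 1, \quad b = \lceil X/a \rceil, \quad c = 1, \quad d = \max\{X, j + 1\}, \quad k = \max\{\lceil m/j \rceil, a - 1\}.
\end{equation*}
Since $X \leq \tau \leq jn$, we have $d \leq \ell$, so the tuple is admissible by (i). We take $M_A = \Pi(1, X)$.

We have $j \leq m$, $k \leq m/j + a - 1$ and $b - 1 < X/a < X^2/\tau \leq X$. Using $\tau^3 = mnX^2$, we get
\begin{equation*}
    \frac{m}{j}(b - 1) \leq \tau, \qquad (a - 1)j \leq \frac{mX}{\tau} + \frac{\tau}{X} + \frac{\tau}{n} + 1 = O(m + n).
\end{equation*}
Hence $k(j + b - 1) \leq \tau + O(m + n + X)$. The last two terms of \eqref{eq:main} are at most $\tau + m + n + X$ and $\tau + X$, respectively.
\end{proof}

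\section{Lower Bounds}\label{sec:lower}

Fix an $(m, n, X)$-scheme over an arbitrary field. After extending scalars, we may assume that $K$ is algebraically closed. Let
\begin{equation*}
    I = \dim W \leq N - mn.
\end{equation*}

\subsection{Shortening}

The first bound reduces the problem to $X = 1$ by removing workers. The case $X = 1$ is due to \cite{FT}. We include a proof that allows any number of masks.

\begin{theorem}\label{thm:shortening}
Every $(m, n, X)$-scheme satisfies $N \geq mn + m + n + 2X - 2$.
\end{theorem}

\begin{proof}
Suppose that (D) holds, and that (S) holds with a threshold $X_A \geq 1$ for $\CA$ and a threshold $X_B \geq 1$ for $\CB$. We show by induction that $N \geq mn + m + n + X_A + X_B - 2$.

Let $X_A \geq 2$. By (D) and (S), $\cR \neq 0$, so some element of $\cR$ is nonzero at some coordinate $i$. Subtracting multiples of this element, we may assume that every $f_\mu$ vanishes at $i$. Replace $\cR$ by $\cR' = \{r \in \cR \mid r(i) = 0\}$. The interference space can only shrink, so (D) persists. If $|T| \leq X_A - 1$, then each $f_\mu$ agrees on $T \cup \{i\}$ with an element of $\cR$, and this element lies in $\cR'$. All products now vanish at $i$, so worker $i$ can be deleted. We have lowered both $N$ and $X_A$ by one. The case $X_B \geq 2$ is symmetric.

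Now let $X_A = X_B = 1$. A general $r \in \cR$ has the same support as $\cR$, which by (S) is the support of $\CA$. Choose $s \in \cS$ in the same way. Delete the coordinates where $rs = 0$, since all products vanish there. Dividing $\CA$ by $r$ and $\CB$ by $s$, we may assume that $r = s = 1$. Then $W$ contains $U_1 = \spn\{1, f_1, \dots, f_m\}$ and $V_1 = \spn\{1, g_1, \dots, g_n\}$. By (D), these spaces have dimensions $m + 1$ and $n + 1$.

Suppose that $w_1, w_2 \in U_1 \cap V_1$ are linearly independent modulo constants. Then $w_i \equiv f'_i \equiv g'_i$ modulo constants, with independent $f'_1, f'_2 \in \spn\{f_\mu\}$ and independent $g'_1, g'_2 \in \spn\{g_\nu\}$. This gives
\begin{equation*}
    f'_1g'_2 - f'_2g'_1 \equiv w_1w_2 - w_2w_1 = 0 \pmod{W},
\end{equation*}
which contradicts (D). Hence $\dim(U_1 \cap V_1) \leq 2$ and $\dim W \geq m + n$.
\end{proof}

\subsection{A Pl\"unnecke Inequality for Star Products}

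The algebra $K^N$ has zero divisors, so multiplying by a mask may lose dimensions. The next lemma shows that security prevents this loss on the desired products.

\begin{lemma}\label{lem:masks}
There are $X$-dimensional subspaces $\cR_0 \subseteq \cR$ and $\cS_0 \subseteq \cS$ such that
\begin{equation*}
    \dim(rs\,\CA\CB) \geq mn \qquad \text{for all nonzero } r \in \cR_0 \text{ and } s \in \cS_0.
\end{equation*}
\end{lemma}

\begin{proof}
Let $\cR_0$ be spanned by $X$ general elements of $\cR$. For $|T| \leq X$ we have $\dim \cR|_T \leq X$, and hence $\cR_0|_T = \cR|_T = \CA|_T$.

We claim that $\CA|_Z = \cR_0|_Z$ whenever $Z \subseteq [N]$ satisfies $\dim \cR_0|_Z < X$. Let $T \subseteq Z$ be an information set of $\cR_0|_Z$, and let $f \in \CA$. After subtracting an element of $\cR_0$, we may assume that $f$ vanishes on $T$. For any $i \in Z$, the vector $f$ agrees on $T \cup \{i\}$ with an element of $\cR_0$. That element vanishes on $T$, hence on $Z$. So $f(i) = 0$, which proves the claim.

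Since $\CA \neq \cR_0$ by (D), the claim for $Z = [N]$ gives $\dim \cR_0 = X$. The claim also applies to the zero set of any nonzero $r \in \cR_0$. We can therefore modify the $f_\mu$ by elements of $\cR$ so that they vanish wherever $r$ does. Define $\cS_0$ and modify the $g_\nu$ in the same way. The products $f_\mu g_\nu$ remain independent and are now supported where $rs \neq 0$. Multiplication by $rs$ is injective on their span.
\end{proof}

The following lemma adapts the argument of \cite{Petridis, Lecouvey}.

\begin{lemma}\label{lem:petridis}
Let $M \neq 0$, $Y$ and $J$ be subspaces of $K^N$, and let $\lambda \geq 0$. For $M' \subseteq M$, write $\rho(M') = \dim\big((M'Y + J)/J\big)$. There is a subspace $M_1 \subseteq M$ such that
\begin{equation}\label{eq:petridis}
    \dim(M_1YZ) \leq \lambda \dim(M_1Z) + \dim(JZ) \qquad \text{for every subspace } Z \subseteq K^N,
\end{equation}
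and which has the following properties.
\begin{itemize}
    \item[(a)] If $\lambda \geq \rho(M)/\dim M$, then $M_1 \neq 0$.
    \item[(b)] If $\lambda > 0$, then $\dim M_1 \geq \dim M - \rho(M)/\lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
Among the subspaces $M' \subseteq M$ that maximize $\lambda \dim M' - \rho(M')$, let $M_1$ have the largest dimension. Under the hypothesis of (a), $M$ has at least the value of the zero space, so $M_1 \neq 0$. Comparing $M_1$ with $M$ gives $\lambda \dim M_1 \geq \lambda \dim M - \rho(M)$, which is (b).

Let $z_1, \dots, z_h$ be a basis of $Z$. Put $Z_i = \spn\{z_1, \dots, z_i\}$ and $E_i = M_1YZ_i + JZ$, and let
\begin{equation*}
    M^{(i)} = \{w \in M_1 \mid wz_i \in M_1Z_{i-1}\}.
\end{equation*}
Multiplication by $z_i$ induces an isomorphism $M_1/M^{(i)} \to M_1Z_i/M_1Z_{i-1}$. It also induces a surjection $(M_1Y + J)/(M^{(i)}Y + J) \to E_i/E_{i-1}$. By the maximality of $M_1$,
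\begin{equation*}
    \dim(E_i/E_{i-1}) \leq \rho(M_1) - \rho(M^{(i)}) \leq \lambda \dim(M_1/M^{(i)}) = \lambda \dim(M_1Z_i/M_1Z_{i-1}).
\end{equation*}
Summing over $i$ and using $E_0 = JZ$ gives \eqref{eq:petridis}.
\end{proof}

\begin{theorem}\label{thm:cube}
Every $(m, n, X)$-scheme satisfies $N \geq mn + (mnX^2)^{1/3}$.
\end{theorem}

\begin{proof}
The spaces $\cR_0\CB$, $\cS_0\CA$ and $\cR_0\cS_0$ lie in $W$. Apply Lemma~\ref{lem:petridis}(a) with $J = 0$ and $\lambda = I/X$, once to $(M, Y) = (\cR_0, \CB)$ and once to $(M, Y) = (\cS_0, \CA)$. This gives nonzero subspaces $\cR' \subseteq \cR_0$ and $\cS' \subseteq \cS_0$. By Lemma~\ref{lem:masks} and two uses of \eqref{eq:petridis},
\begin{equation*}
    mn \leq \dim(\cR'\CB\,\cS'\CA) \leq \frac{I}{X} \dim(\cS'\CA\,\cR') \leq \frac{I^2}{X^2} \dim(\cS'\cR') \leq \frac{I^3}{X^2}. \qedhere
\end{equation*}
\end{proof}

\subsection{The Leading Coefficient}

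The last proof bounds each of three subspaces of $W$ by all of $W$. Working modulo the subspaces already counted gives a better constant. Let
\begin{equation*}
    \sigma = \min\{\dim \cR\cR,\ \dim \cS\cS\}.
\end{equation*}

\begin{theorem}\label{thm:constant}
For every $(m, n, X)$-scheme and every $0 < \eta < 1$,
\begin{align}
    (1 - \eta)^2\, mnX^2 &\leq \frac{I^3}{6\sqrt{3}} + \frac{XI^2}{\eta}, \label{eq:general} \\
    (1 - \eta)^2\, mnX^2 &\leq \frac{I^3}{27} + \frac{(X + \sigma)I^2}{\eta}. \label{eq:sharp}
\end{align}
\end{theorem}

\begin{proof}
Put $X_1 = (1 - \eta)X$. Apply Lemma~\ref{lem:petridis}(b) to $(M, Y) = (\cR_0, \CB)$ with $J = 0$ and $\lambda = I/(\eta X)$. Taking $Z = \CB$, we obtain $\cR_1 \subseteq \cR_0$ with
\begin{equation}\label{eq:clean}
    \dim \cR_1 \geq X_1, \qquad \dim(\cR_1\CB\CB) \leq \frac{I^2}{\eta X}.
\end{equation}
Let $\cS_1 \subseteq \cS_0$ be a subspace of dimension at least $X_1$, to be specified below. Write
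\begin{equation*}
    \alpha = \dim \CA\cS_1, \qquad \beta = \dim \cR_1\CB, \qquad \gamma = \dim \cR_1\cS_1, \qquad \omega = \dim(\CA\cS_1 + \cR_1\CB) \leq I.
\end{equation*}

Apply Lemma~\ref{lem:petridis}(a) to $(M, Y) = (\cS_1, \CA)$ with $J = \cR_1\CB$ and $\lambda = (\omega - \beta)/X_1$. This gives a nonzero $\cS' \subseteq \cS_1$. Let $\cR' \subseteq \cR_1$ be any nonzero subspace, pick a nonzero $r \in \cR'$, and take $Z = r\,\CB$. By Lemma~\ref{lem:masks}, \eqref{eq:petridis} and \eqref{eq:clean},
\begin{equation}\label{eq:outer}
    mn \leq \dim(\cS'\CA\, r\,\CB) \leq \frac{\omega - \beta}{X_1} \dim(\cR'\CB\cS') + \frac{I^2}{\eta X}.
\end{equation}

To prove \eqref{eq:general}, choose $\cS_1$ in the same way as $\cR_1$, with the two sides exchanged. The situation is then symmetric, so we may assume that $\alpha \leq \beta$. Since $\cR_1\cS_1$ lies in both $\CA\cS_1$ and $\cR_1\CB$, we have $\gamma \leq \alpha + \beta - \omega \leq 2\beta - \omega$. Choose $\cR'$ by Lemma~\ref{lem:petridis}(a) for $(M, Y) = (\cR_1, \CB)$ with $J = 0$ and $\lambda = \beta/X_1$. Then $\dim(\cR'\CB\cS') \leq \beta\gamma/X_1$, and \eqref{eq:outer} gives
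\begin{equation*}
    mnX_1^2 \leq (\omega - \beta)\beta(2\beta - \omega) + \frac{XI^2}{\eta}.
\end{equation*}
With $z = 2\beta/\omega - 1 \in [0, 1]$, the first term on the right is $\omega^3 z(1 - z^2)/4 \leq \omega^3/(6\sqrt{3})$.

To prove \eqref{eq:sharp}, we may assume that $\sigma = \dim \cS\cS$. This time choose $\cS_1$ by Lemma~\ref{lem:petridis}(b) for $(M, Y) = (\cS_0, \cS_0)$ with $J = 0$ and $\lambda = \sigma/(\eta X)$. Then $\dim \cS_1 \geq X_1$, and taking $Z = \cR_1$ gives
\begin{equation*}
    \dim(\cR_1\cS_1\cS_1) \leq \frac{\sigma I}{\eta X}.
\end{equation*}
Choose $\cR'$ by Lemma~\ref{lem:petridis}(a) for $(M, Y) = (\cR_1, \CB)$ with $J = \cR_1\cS_1$ and $\lambda = (\beta - \gamma)/X_1$. Taking $Z = \cS'$, we get
\begin{equation*}
    \dim(\cR'\CB\cS') \leq \frac{(\beta - \gamma)\gamma}{X_1} + \frac{\sigma I}{\eta X}.
\end{equation*}
Substituting this into \eqref{eq:outer} yields
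\begin{equation*}
    mnX_1^2 \leq (\omega - \beta)(\beta - \gamma)\gamma + \frac{(X + \sigma)I^2}{\eta}.
\end{equation*}
The three factors of the first term are nonnegative and sum to $\omega \leq I$, so their product is at most $I^3/27$.
\end{proof}

We now combine the upper and lower bounds.

\begin{theorem}[Optimal number of workers]\label{thm:optimal}
Let $\tau = (mnX^2)^{1/3}$.
\begin{enumerate}
    \item For all $m, n, X \geq 1$, with absolute implied constants,
    \begin{equation*}
        N^*(m, n, X) = mn + \Theta(m + n + X + \tau).
    \end{equation*}
    \item If $2 \leq X \leq \max\{m, n\} + 1$, then
    \begin{equation*}
        0 \leq N^*(m, n, X) - (mn + m + n + 2X - 2) \leq (X - 2)^2.
    \end{equation*}
    In particular, $N^*(m, n, 2) = mn + m + n + 2$ for all $m$ and $n$.
    \item Along any sequence of parameters with $m + n + X = o(\tau)$,
    \begin{equation*}
        \big(108^{1/6} - o(1)\big)\tau \leq N^* - mn \leq \big(3 + o(1)\big)\tau,
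    \end{equation*}
    where $108^{1/6} > 2.18$. Among schemes with $\sigma = o(\tau)$, the least overhead is $(3 + o(1))\tau$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part 1 follows from Corollary~\ref{cor:upper} and Theorems~\ref{thm:shortening} and~\ref{thm:cube}.

For part 2, assume by symmetry that $m \geq n$. Use \eqref{eq:jone} with $a = d = X$ and $b = c = 1$, which is admissible by (ii). The resulting number $(m + 1)(n + 1) + (X - 1)^2$ exceeds the bound of Theorem~\ref{thm:shortening} by $(X - 2)^2$.

For the lower bounds in part 3, we may assume that $I \leq 3\tau$. Divide \eqref{eq:general} by $\tau^3$ and take $\eta = \sqrt{X/\tau} \to 0$. This gives $(I/\tau)^3 \geq 6\sqrt{3} - o(1)$. Likewise, \eqref{eq:sharp} with $\eta = \sqrt{(X + \sigma)/\tau}$ gives $(I/\tau)^3 \geq 27 - o(1)$. The upper bounds follow from Corollary~\ref{cor:upper}, since $X = o(\tau)$ implies $X = o(mn)$, and the scheme there has $\sigma \leq 2X - 1$.
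\end{proof}

For $m = n$, the hypothesis of part 3 is $\sqrt{m} \ll X \ll m^2$. The lower bounds in part 3 use only $X = o(mn)$.

\section{Comparison}\label{sec:comparison}

We compare Theorem~\ref{thm:construction} with the best schemes known to us for the outer product partitioning.

\emph{PoleGap.} Let $m$ be even and $m/2 < X \leq mn$. The tuple $(2, m/2, 2, \lceil X/2 \rceil, 1, X)$ is admissible by (i), and it gives
\begin{equation*}
    N \leq \tfrac{3}{2}mn + m + \tfrac{5}{2}X - \tfrac{3}{2}.
\end{equation*}
This is below \eqref{eq:polegap} as soon as $X > m + 1$. More generally, fix $k$ and $a$ with $2 \leq a \leq k + 1$, and let $m, n \to \infty$ with $X/(mn) \to \xi$, where $0 < \xi(1 - 1/a) < 1/k$. The tuple $(k, \lceil m/k \rceil, a, \lceil X/a \rceil, 1, X)$ is eventually admissible, and
\begin{equation*}
    \frac{N}{mn} \leq 1 + \frac{1}{k} + \Big(\frac{k + 1}{a} + a - 1\Big)\xi + o(1).
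\end{equation*}
The pairs $(k, a) = (2, 2)$ and $(3, 2)$ give $\frac32 + \frac52\xi$ and $\frac43 + 3\xi$. The first is smaller than both the PoleGap value $\frac32 + 3\xi$ and the $\mathrm{GASP}_{\mathrm{big}}$ value $2 + 2\xi$ for every $0 < \xi < 1$. At $\xi = 1/2$, the rate rises from $1/3$ to $4/11$.

\emph{SHIFT, DOG and COVER.} Let $X = ur = vs$ with $1 \leq r < s \leq \min\{X, m + 1\}$. By \cite[Corollary 1]{BDT}, the scheme $\mathrm{SHIFT}_{r,s}$ is at least as good as $\mathrm{DOG}_{r,s}$ and uses
\begin{equation*}
    mn + (u + v - 1)(r + s - 1) + rn + v(m - s + 1)
\end{equation*}
workers. The bound \eqref{eq:jone} with $(a, b, c, d) = (s, v, r, u)$ is smaller by exactly $X - r$. For example, when $m = n = X > 1$ is a cube, the count $n^2 + 3n^{4/3} + n - n^{2/3} - n^{1/3} + 1$ of \cite{BDT} drops to $n^2 + 3n^{4/3} - n^{2/3} + 1$. Table~\ref{tab:examples} treats the three numerical records reported in \cite{BDT}.

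\begin{table}[t]
    \centering
    \begin{tabular}{c|c|c|c|c}
        $(m, n, X)$ & Record in \cite{BDT} & B\'ezout scheme & $(a, b, c, d)$ in \eqref{eq:jone} & Theorem~\ref{thm:shortening} \\ \hline
        $(5, 3, 4)$ & $33$ (SHIFT) & $31$ & $(4, 1, 2, 2)$ & $29$ \\
        $(5, 3, 6)$ & $40$ (COVER) & $37$ & $(6, 1, 3, 2)$ & $33$ \\
        $(5, 5, 6)$ & $56$ (COVER) & $52$ & $(6, 1, 2, 3)$ & $45$
    \end{tabular}
    \caption{Numbers of workers. The last column is a lower bound for all linear schemes.}
    \label{tab:examples}
\end{table}

\emph{CAT.} For $m \geq n \geq X \geq 2$, the scheme $\mathrm{CAT}_x$ of \cite{CAT} uses $m'n' + (X - 1)^2$ workers, where $m' \geq m + 1$ and $n' \geq n + 1$ are the least integers coprime to $X - 1$. The B\'ezout scheme needs at most $(m + 1)(n + 1) + (X - 1)^2$ workers, with no coprimality condition. For $X = 2$, this count was already achieved in \cite{CAT, FT}, and Theorem~\ref{thm:shortening} shows that it is optimal.

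In each of these families, and in GASP, one mask code is spanned by the powers of a single function with exponents in an arithmetic progression, or in a periodically repeated interval. Hence $\sigma = O(X)$, and \eqref{eq:sharp} applies with a negligible error term whenever $X = o(mn)$.

\begin{remark}
Theorem~\ref{thm:construction} places no restriction on the characteristic. It therefore covers the large prime fields that \cite{PoleGap} recommends for computations with real data. However, the field size threshold comes from Theorem~\ref{thm:LW}, and we have not made it explicit. The earlier schemes may work over much smaller fields.
\end{remark}

\section{Conclusions}

Placing the workers at the intersection of two plane curves lowers the number of workers below the previous records in the ranges described in Section~\ref{sec:comparison}. The lower bounds limit what any further linear construction can gain: the overhead always has order $m + n + X + (mnX^2)^{1/3}$.

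We have not determined the leading coefficient for unrestricted mask codes. We conjecture that $N^* - mn = (3 + o(1))\tau$ whenever $m + n + X = o(\tau)$. By Theorem~\ref{thm:constant}, a counterexample could save at most a factor $3/108^{1/6} < 1.38$ in the overhead, and both of its mask codes would need star squares of dimension $\Omega(\tau)$. The exact value of $N^*$ for $X \geq 3$ and $m, n \geq 2$ also remains open.

\begin{thebibliography}{11}

\bibitem{CT}
W.-T. Chang and R. Tandon, ``On the capacity of secure distributed matrix multiplication,'' in \emph{Proc. IEEE GLOBECOM}, 2018.

\bibitem{GASP}
R. G. L. D'Oliveira, S. El Rouayheb, and D. Karpuk, ``GASP codes for secure distributed matrix multiplication,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, 2020.

\bibitem{DT}
R. G. L. D'Oliveira, S. El Rouayheb, D. Heinlein, and D. Karpuk, ``Degree tables for secure distributed matrix multiplication,'' \emph{IEEE J. Sel. Areas Inf. Theory}, vol.~2, 2021.

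\bibitem{PoleGap}
O. Makkonen, E. Sa\c{c}{\i}kara, and C. Hollanti, ``Algebraic geometry codes for secure distributed matrix multiplication,'' arXiv:2303.15429, 2023.

\bibitem{CAT}
C. Hofmeister, R. Bitar, and A. Wachter-Zeh, ``CAT and DOG: Improved codes for private distributed matrix multiplication,'' arXiv:2501.12371, 2025.

\bibitem{BDT}
J. Byrne, R. G. L. D'Oliveira, and M. Tait, ``Improved degree tables for secure distributed matrix multiplication,'' arXiv:2609.06789, 2026.

\bibitem{MH}
O. Makkonen and C. Hollanti, ``General framework for linear secure distributed matrix multiplication with Byzantine servers,'' \emph{IEEE Trans. Inf. Theory}, vol.~70, 2024.

\bibitem{FT}
R. G. L. D'Oliveira, G. Gaggero, A. Jaramillo Gil, H. H. L\'opez, C. Mart\'inez-Reyes, and D. Vaghasiya, ``Function tables for secure distributed matrix multiplication,'' arXiv:2609.08154, 2026.

\bibitem{Petridis}
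G. Petridis, ``New proofs of Pl\"unnecke-type estimates for product sets in groups,'' \emph{Combinatorica}, vol.~32, 2012.

\bibitem{Lecouvey}
C. Lecouvey, ``Pl\"unnecke and Kneser type theorems for dimension estimates,'' arXiv:1109.0134, 2011.

\bibitem{LW}
S. Lang and A. Weil, ``Number of points of varieties in finite fields,'' \emph{Amer. J. Math.}, vol.~76, pp.~819--827, 1954.

\end{thebibliography}

\end{document}
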